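\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.18in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\uu}{\langle u\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\fin}{f_{\rm in}}

\numberwithin{equation}{section}

\title[A short proof of local well-posedness for the Boltzmann equation]{A short proof of local well-posedness for the Boltzmann equation with polynomially decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
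Henderson, Snelson, and Tarfulea proved that the spatially inhomogeneous non-cutoff Boltzmann equation is locally well-posed in the intersection of a polynomially weighted $H^k$ space, $k\geq 5$, with a polynomially weighted $L^\infty$ space. We give a short, self-contained proof of their theorem. We write the collision operator as an average of products of translations and estimate a single finite difference of high order. This yields both the Sobolev bound and continuity in time. No estimate on the collision operator is taken from the literature, and no linear existence theory is needed. The proof covers all $\gamma\in(-3,0]$, all $s\in(0,1)$, and all real $k>3+2s$.
\end{abstract}

\maketitle

\section{Introduction}

The Boltzmann equation for the density $f(t,x,v)\geq 0$ of a dilute gas, with $x\in\T^3$ and $v\in\R^3$, is
\begin{equation}\label{e:boltzmann}
	(\partial_t+v\cdot\nabla_x)f=Q(f,f),\qquad f(0,\cdot,\cdot)=\fin .
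\end{equation}
Collisions are described by the operator
\begin{equation}\label{e:Q}
	Q(g,h)(v)=\int_{\R^3}\int_{\mathbb S^2}\big(g(v_*')h(v')-g(v_*)h(v)\big)\,|v-v_*|^\gamma\, b(\cos\theta)\dd\sigma\dd v_*,
\end{equation}
in which
\[
	v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
	v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad
	\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
We assume that $b$ is measurable and that
\begin{equation}\label{e:B}
	-3<\gamma\leq 0,\qquad 0<s<1,\qquad 0\leq b(\cos\theta)\leq C_b\,\theta^{-2-2s}\quad\text{for }0<\theta\leq\pi .
\end{equation}
This includes the non-cutoff kernels $b\approx\theta^{-2-2s}$. The integral \eqref{e:Q} is a principal value, that is, the limit as $\e\to0$ of the integrals over $\{\theta>\e\}$.

We work in the spaces of \cite{HST}. Let $\vv=(1+|v|^2)^{1/2}$. For functions on $\T^3\times\R^3$, put
\[
	\|g\|_{L^{p,n}}=\|\vv^ng\|_{L^p},\qquad
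	\|g\|_{H^{k,n}}=\|\vv^ng\|_{H^k},\qquad
	\|g\|_{X^{k,n,m}}=\|g\|_{H^{k,n}}+\|g\|_{L^{\infty,m}} .
\]
The space $Y_T^{k,n,m}$ consists of the functions $f$ for which $\|f(t)\|_{X^{k,n,m}}$ is essentially bounded on $[0,T]$. We prove the following.

\begin{theorem}\label{t:main}
Assume \eqref{e:B}. Let $k>3+2s$ and $n>3/2+(\gamma+2s)_+$ be real numbers, and let $m>m_0$, where $m_0=m_0(k,n,\gamma,s)$ is given in \eqref{e:m0}. For every $0\leq\fin\in X^{k,n,m}$, the problem \eqref{e:boltzmann} has exactly one solution
\[
	f\in Y_T^{k,n,m}\cap C([0,T];H^{k,n}),\qquad\text{where}\quad T=\frac{c}{1+\|\fin\|_{X^{k,n,m}}}
\]
and $c>0$ depends only on $\gamma$, $s$, $C_b$, $k$, $n$, and $m$. This solution is non-negative.
\end{theorem}

For $k\geq5$ and $\max\{-3,-3/2-2s\}<\gamma<0$, this is the main theorem of Henderson, Snelson, and Tarfulea \cite[Theorem 1.1]{HST}. Our contribution is the proof. The wider range of parameters requires no additional argument.

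\subsection{Related work}

We mention only short-time results for large, spatially inhomogeneous data.

\begin{itemize}
\item {\bf Gaussian decay.} Alexandre, Morimoto, Ukai, Xu, and Yang constructed solutions in Sobolev spaces with Gaussian weights, as limits of solutions with angular cutoff \cite{AMUXY-reg}. They proved uniqueness in polynomially weighted spaces in \cite{AMUXY-uniq}.

\item {\bf Polynomial decay.} Morimoto and Yang \cite{MY} treated weighted $H^6$ data for $s<1/2$ and $-3/2<\gamma\leq0$. After \cite{HST}, Henderson and Wang \cite{HW} covered the range $\gamma+2s<0$, with $k\geq5$, using the construction of \cite{HST} and new estimates on $Q$. They also found a very short proof of well-posedness in weighted $C^1$ spaces, which is restricted to $s<1/2$. The papers \cite{HST,HW} are the closest to this one.

\item {\bf Data with lower bounds.} Much less regularity suffices if one exploits the smoothing effect of the equation. See \cite{HST-irr} for weighted $L^\infty$ data, \cite{HJL} for data in $H^3_xL^2_v$ with a Gaussian weight, and \cite{LLX} for $\gamma\geq0$ with polynomial weights. The uniqueness theorems in these works exclude vacuum regions, which Theorem~\ref{t:main} allows.
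\end{itemize}

\subsection{Proof ideas}

The proof in \cite{HST} adds its own estimates on $Q$ to the trilinear and commutator estimates of \cite{AMUXY-reg,AMUXY-qual} and the kernel, $H^s$, and H\"older estimates of \cite{IS-harnack,IS-global}. It solves a twice-regularized linear problem by Schauder theory and the method of continuity, removes the regularizations, and then iterates. Uniqueness is quoted from \cite{AMUXY-uniq}, and for continuity in time the reader is referred to \cite{AMUXY-reg}. We replace these steps by three devices.

First, we use the orthogonal vectors $u=v_*'-v$ and $y=v'-v$ as variables. Up to a term of order zero, $Q(g,h)$ is then an integral of the expressions
\[
	g(v+u)\,\big(h(v+y)+h(v-y)-2h(v)\big)
\]
against a fixed rotation-invariant measure. We never integrate out $u$ to form a kernel. Every change of variables that we need is then a translation, a reflection, or a dilation. The cancellation required for $s\geq1/2$ becomes a summation by parts at fixed $(u,y)$.

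Second, we do not differentiate the equation. We apply to it one centered difference $D_\eta^N$, with step $\eta\in\R^6$ and order $N\geq2k$, and we let the step move with the free flow. As long as $f$ is bounded in $X^{k,n,m}$, we obtain
\[
	\ddt\|D_\eta^Nf\|_{L^{2,n}}^2\lesssim\|D_\eta^Nf\|_{L^{2,n}}^2+|\eta|^{2k+\kappa}\qquad\text{for some }\kappa>0.
\]
Integration against $|\eta|^{-6-2k}\dd\eta$ bounds the $H^{k,n}$ norm. Integration over small $\eta$ shows that the high frequencies remain uniformly small, which gives continuity in time.

Third, we truncate the measure. The nonlinear equation then becomes an ordinary differential equation in a Banach algebra, up to free transport. A single $L^2$ inequality shows both that the truncated solutions converge and that every solution of \eqref{e:boltzmann} is their limit.

Many ingredients have earlier sources, although we prove each in the form that we use. From \cite{HST} we keep the strategy of propagating decay with the barrier $\vv^{-m}$ (see also \cite{IMS}) and recovering lost moments by interpolation. We also keep their division of the Leibniz sum into four cases, including the observation that one case needs a symmetrization. The variables $(u,y)$ are a form of Carleman's representation \cite{Carleman}; compare \cite[Lemma B.1]{HTT}. The splitting of $Q$ follows \cite{Silvestre} and rests on the cancellation lemma of \cite{ADVW}. Lemma~\ref{l:marginals} contains the known regular and singular changes of variables (see \cite{AMSY}), and averaging over rotations was used for the gain term in \cite{AC}. The convexity argument of Section~\ref{s:i} is in the spirit of \cite{DM}. Increments adapted to the Galilean group appear in \cite{IS-global}, and our control of high frequencies is a simple version of a frequency envelope \cite{Tao}.

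\subsection{Outline of the paper}

Section~\ref{s:prelim} contains the representation of $Q$ and some elementary facts about weighted Sobolev spaces. In Section~\ref{s:main} we state five estimates on $Q$ and deduce Theorem~\ref{t:main}. The estimates are proved in Section~\ref{s:Q}.

\section{Preliminaries}\label{s:prelim}

Choose $\lambda>s$ close to $s$, and then $\kappa>0$ small, so that
\begin{equation}\label{e:parameters}
	\lambda+3\kappa\leq1,\qquad n>\tfrac32+\gamma+2\lambda,\qquad k_0:=k-2\lambda-4\kappa>3 .
\end{equation}
Fix an integer $N\geq2k$, and set
\begin{equation}\label{e:m0}
	\ell=2n+6,\qquad m_0=\tfrac32+k\ell/\kappa .
\end{equation}
We abbreviate
\[
	X=X^{k,n,m},\qquad \|h\|=\|h\|_{L^{2,n}},\qquad [h]_a=\|h\|_{H^{a,\ell}},
\]
and we write $(\cdot,\cdot)_n$ for the inner product of $L^{2,n}$. Constants implied by $\lesssim$ depend only on $\gamma,s,C_b,k,n,m$. For $\eta=(\eta_x,\eta_v)\in\R^6$, let $\tau_\eta h(x,v)=h(x+\eta_x,v+\eta_v)$. We identify $y\in\R^3$ with $(0,y)$ and define
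\[
	\delta_\eta=\tau_\eta-1,\qquad
	\Delta_y=\tau_y+\tau_{-y}-2=-\delta_{-y}\delta_y,\qquad
	D=D_\eta=\frac{\tau_\eta-\tau_{-\eta}}2,\qquad
	A=\frac{\tau_\eta+\tau_{-\eta}}2 .
\]

We use three textbook facts about $H^a(\T^3\times\R^3)$, $a\geq 0$. Multiplication by a function $\chi$ has norm at most $C_a\|\chi\|_{W^{\lceil a\rceil,\infty}}$. For $0\leq\vartheta\leq1$, we have $\|h\|_{H^{\vartheta a}}\leq\|h\|_{H^a}^\vartheta\|h\|_{L^2}^{1-\vartheta}$. For $a>3$, the space $H^a$ is an algebra and embeds in the bounded continuous functions; in particular, $\|h\|_{L^{\infty,\ell}}\lesssim[h]_{k_0}$. We also use, without comment, the inequalities
\[
	\jb{v+z}\lesssim\vv\jb z\qquad\text{and}\qquad\int_{\R^3}\jb{v+z}^{-6}|z|^\gamma\dd z\lesssim1 .
\]

\subsection{The Carleman representation of $Q$}

The map $\sigma\mapsto-\sigma$ exchanges $v'$ and $v_*'$. Hence $Q(f,f)$ does not change if $b(\cos\theta)$ is replaced by $(b(\cos\theta)+b(-\cos\theta))\one_{\theta\leq\pi/2}$. From now on we therefore assume that $\theta\leq\pi/2$ on the support of $b$. The measure $\dd\nu=2\pi b(\cos\theta)\sin\theta\dd\theta$ on $(0,\pi/2]$ satisfies
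\begin{equation}\label{e:nu}
	\int\theta^a\dd\nu<\infty\qquad\text{for every }a>2s .
\end{equation}
Let $u=v_*'-v$, $y=v'-v$, and $r=|v-v_*|$. Then
\[
	u\perp y,\qquad u+y=v_*-v,\qquad |u|=r\cos\tfrac\theta2,\qquad |y|=r\sin\tfrac\theta2\leq\theta|u| .
\]
Let $\mu$ be the image of the measure $r^\gamma b(\cos\theta)\dd\sigma\dd v_*$ under $(v_*,\sigma)\mapsto(u,y)$. It does not depend on $v$. We regard $r$ and $\theta$ as functions of $(u,y)$.

\begin{lemma}\label{l:marginals}
The measure $\mu$ is invariant under $(u,y)\mapsto(u,-y)$. If $(\zeta,c)$ is one of the pairs $(u,\cos\frac\theta2)$, $(y,\sin\frac\theta2)$, $(u+y,1)$, then for all measurable $\phi\geq0$,
\begin{equation}\label{e:marginals}
	\int\phi(\zeta,\theta)\dd\mu=\iint\phi(z,\theta)\,|z|^\gamma\,c^{-3-\gamma}\dd z\dd\nu .
\end{equation}
In particular,
\begin{equation}\label{e:moment}
	\int\phi(u)\,|y|^a\dd\mu\lesssim\int\phi(z)\,|z|^{\gamma+a}\dd z\qquad\text{for }a\in\{2\lambda,2\}.
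\end{equation}
\end{lemma}

\begin{proof}
The measure $\mu$ is invariant under simultaneous rotations of $u$ and $y$. So any integrand $\Phi(u,y)$ may be replaced by its average over $SO(3)$, which depends only on $(r,\theta)$. With $\mathrm dO$ the normalized Haar measure, this gives
\[
	\int\Phi\dd\mu=\int\!\!\int_0^\infty\!\!\int_{SO(3)}\Phi\big(r\cos\tfrac\theta2\,Oe_1,\ r\sin\tfrac\theta2\,Oe_2\big)\dd O\ 4\pi r^{2+\gamma}\dd r\dd\nu .
\]
Replacing $O$ by $O\operatorname{diag}(1,-1,-1)$ proves the symmetry. For fixed $(r,\theta)$, the vector $\zeta$ is uniformly distributed on the sphere of radius $cr$, so rescaling $r$ gives \eqref{e:marginals}. The bound \eqref{e:moment} follows from $|y|\leq\theta|u|$ and \eqref{e:nu}.
\end{proof}

The substitution $v\mapsto v-y$, followed by $y\mapsto-y$, shows that
\begin{equation}\label{e:shift}
	\iint g(v+u)\,h(v+y)\,\phi(v)\dd\mu\dd v=\iint g(v+u+y)\,h(v)\,\phi(v+y)\dd\mu\dd v
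\end{equation}
for $g,h,\phi\geq0$. This remains true if $\mu$ is multiplied by a non-negative function of $(r,\theta)$.

For $0\leq\e\leq1$, let $\mu_\e=\one_{\theta>\e}\,(1-\e r)_+\,\mu$. If $\e>0$, this is a finite measure with bounded support, and we define
\begin{equation}\label{e:Qeps}
	Q_\e(g,h)=\int\big(\tau_ug\ \tau_yh-h\ \tau_{u+y}g\big)\dd\mu_\e .
\end{equation}
We also write $Q_0=Q$.

\begin{lemma}\label{l:split}
For $g,h\in X$ and $0\leq\e\leq1$,
\begin{equation}\label{e:split}
	Q_\e(g,h)=\frac12\int\tau_ug\ \Delta_yh\dd\mu_\e+h\,(S_\e*g).
\end{equation}
Here the convolution is in $v$, the function $S_\e$ is radial, $|S_\e(z)|\lesssim|z|^\gamma$, and $S_\e(z)\to S_0(z)$ as $\e\to0$ for $z\neq0$.
\end{lemma}

\begin{proof}
Let $\e>0$. Add and subtract $h\,\tau_ug$ in \eqref{e:Qeps}. By the symmetry in $y$, the integral of $\tau_ug\,\delta_yh$ is the first term of \eqref{e:split}. By \eqref{e:marginals}, we have $\int(\tau_ug-\tau_{u+y}g)\dd\mu_\e=S_\e*g$, where
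\[
	S_\e(z)=|z|^\gamma\int_{\theta>\e}\Big(c^{-3-\gamma}\big(1-\e|z|/c\big)_+-\big(1-\e|z|\big)_+\Big)\dd\nu,\qquad c=\cos\tfrac\theta2 .
\]
We use the same formula to define $S_0$. The integrand vanishes if $\e|z|\geq1$, and it is $O(\theta^2)$ uniformly otherwise. The claims about $S_\e$ thus follow from \eqref{e:nu}.

For $Q_0$, repeat the computation without the factor $(1-\e r)_+$ and let $\e\to0$. Dominated convergence applies at every $(x,v)$ by \eqref{e:moment}, since $|\Delta_yh|\lesssim|y|^{2\lambda}\|h\|_{H^k}$ by the Sobolev embedding. In particular, the principal value \eqref{e:Q} exists.
\end{proof}

\subsection{Finite differences and Sobolev norms}

Let $P$ be a bilinear map that commutes with translations, such as the pointwise product or $Q_\e$. Then $DP(g,h)=P(Dg,Ah)+P(Ag,Dh)$, and therefore
\begin{equation}\label{e:leibniz}
	D^NP(g,h)=\sum_{j=0}^N\binom NjP\big(D^jA^{N-j}g,\ D^{N-j}A^jh\big).
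\end{equation}

\begin{lemma}\label{l:differences}
Let $q\in\{n,\ell\}$, $0\leq a\leq k$, and $|\eta|\leq1$. Then
\begin{equation}\label{e:difference}
	\|\delta_\eta h\|_{H^{a,q}}\lesssim|\eta|^\alpha\|h\|_{H^{a+\alpha,q}}\qquad\text{for }0\leq\alpha\leq1 .
\end{equation}
Consequently, $\tau_\eta$ and $A$ are bounded on $H^{a,q}$. Moreover, as long as $a+\alpha\leq k$, the bound \eqref{e:difference} holds for $D^j$ with $0\leq\alpha\leq j\leq N$, and for $\Delta_y$ with $\eta=y$ and $0\leq\alpha\leq2$.
\end{lemma}

\begin{proof}
With $w=\vv^q$, we have $w\,\delta_\eta h=\delta_\eta(wh)+(w/\tau_\eta w-1)\,\tau_\eta(wh)$. For the first term, use Plancherel's theorem and $|e^{i\xi\cdot\eta}-1|\leq2|\xi|^\alpha|\eta|^\alpha$. In the second term, the function $w/\tau_\eta w-1$ and each of its derivatives are $O(|\eta|)$. The remaining claims follow by iteration.
\end{proof}

The next lemma is a weighted form of the classical description of $H^k$ by differences. Let
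\[
	E_\rho(h)=\int_{|\eta|<\rho}\|D_\eta^Nh\|^2\,\frac{\mathrm d\eta}{|\eta|^{6+2k}} .
\]

\begin{lemma}\label{l:norm}
For $h\in H^{k,n}$ and $0<\rho\leq1$,
\[
	E_1(h)\lesssim\|h\|_{H^{k,n}}^2\lesssim E_\rho(h)+\rho^{-2k}\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Let $w=\vv^n$. The symbol of $D_\eta$ is $i\sin(\xi\cdot\eta)$. Since $N>k$, scaling shows that $1+\int_{|\eta|<1}\sin^{2N}(\xi\cdot\eta)\,|\eta|^{-6-2k}\dd\eta\approx\jb\xi^{2k}$. Hence
\[
	\|h\|_{H^{k,n}}^2\approx\|h\|^2+\int_{|\eta|<1}\|D^N(wh)\|_{L^2}^2\,\frac{\mathrm d\eta}{|\eta|^{6+2k}} .
\]
Expand $D^N(wh)$ by \eqref{e:leibniz}. The term $j=0$ is $(A^Nw)D^Nh$, and $A^Nw\approx w$. For $j\geq1$, we have $|D^jA^{N-j}w|\lesssim|\eta|^jw$. By Lemma~\ref{l:differences} with $\alpha=\min\{N-j,k-\frac12\}$, the $j$th term therefore has $L^2$ norm $\lesssim|\eta|^{k+1/2}\|h\|_{H^{k-1/2,n}}$. It follows that
\[
	E_1(h)\lesssim\|h\|_{H^{k,n}}^2\lesssim E_1(h)+\|h\|_{H^{k-1/2,n}}^2 .
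\]
By interpolation and Young's inequality, the last term may be replaced by $\|h\|^2$. Finally, $E_1(h)-E_\rho(h)\lesssim\rho^{-2k}\|h\|^2$.
\end{proof}

\subsection{Interpolation}

As in \cite{HST}, pointwise decay provides extra moments below the top order.

\begin{lemma}\label{l:interpolation}
For $h\in X$, we have $[h]_{k-\kappa}\lesssim\|h\|_{H^{k,n}}^{1-\kappa/k}\,\|h\|_{L^{\infty,m}}^{\kappa/k}\leq\|h\|_X$.
\end{lemma}

\begin{proof}
Let $1=\sum_{j\geq0}\chi_j(v)$ be a smooth dyadic partition of unity, with $\vv\approx2^j$ on the support of $\chi_j$. The functions $h_j=\vv^\ell\chi_jh$ satisfy $\|h_j\|_{H^k}\lesssim2^{j\ell}\|h\|_{H^{k,n}}$ and $\|h_j\|_{L^2}\lesssim2^{j(\ell-m+3/2)}\|h\|_{L^{\infty,m}}$. Thus
\[
	\|h_j\|_{H^{k-\kappa}}\lesssim2^{j(\ell-(m-3/2)\kappa/k)}\,\|h\|_{H^{k,n}}^{1-\kappa/k}\,\|h\|_{L^{\infty,m}}^{\kappa/k},
\]
and this is summable in $j$ because $m>m_0$.
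\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{Main estimates on $Q$}

The following bounds are uniform in $\e$; we prove them in Section~\ref{s:Q}. By Lemma~\ref{l:interpolation}, each norm $[\,\cdot\,]_a$ that appears in them is controlled by $\|\cdot\|_X$.

\begin{proposition}\label{p:Q}
Let $0<\e\leq1$ and $g,h\in X$.
\begin{enumerate}[(i)]
\item If $g\geq0$, then $(Q_\e(g,h),h)_n\lesssim[g]_{k_0}\|h\|^2$.
\smallskip
\item We have $\|Q_\e(g,h)\|\lesssim\|g\|\,[h]_{k_0+2\lambda}$.
\smallskip
\item There is a function $\omega$, independent of $g$ and $h$, with $\omega(\e)\to0$ as $\e\to0$, such that
\[
	\|Q_\e(g,h)\|\lesssim[g]_{k_0}[h]_{2\lambda}\qquad\text{and}\qquad\|Q_\e(g,h)-Q(g,h)\|\leq\omega(\e)\,[g]_{k_0}[h]_{2\lambda}.
\]
\item If $|\eta|\leq1$, then $|(Q_\e(g,Ah),Dh)_n|\lesssim|\eta|^\lambda\,[g]_{k_0+\lambda}\,[h]_\lambda^2$.
\smallskip
\item If $g\geq0$ and $\psi=\vv^{-m}$, then $Q_\e(g,\psi)\lesssim\|g\|_{L^{\infty,m}}\,\psi$.
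\end{enumerate}
\end{proposition}

Parts (i)--(iv) combine into the central inequality.

\begin{proposition}\label{p:a_priori}
If $0\leq f\in X$, $0<\e\leq1$, and $|\eta|\leq1$, then
\[
	\big(D^NQ_\e(f,f),D^Nf\big)_n\lesssim\|f\|_X\|D^Nf\|^2+|\eta|^{2k+\kappa}\|f\|_X^3 .
\]
\end{proposition}

\begin{proof}
By homogeneity, we may assume that $\|f\|_X=1$. Put $f_j=D^jA^{N-j}f$. By \eqref{e:leibniz}, it suffices to bound
\[
	I_j=\big(Q_\e(f_j,f_{N-j}),f_N\big)_n,\qquad 0\leq j\leq N,
\]
from above. Lemmas~\ref{l:differences} and~\ref{l:interpolation} give $[f_0]_{k-\kappa}\lesssim1$ and, more generally,
\begin{equation}\label{e:fj}
	[f_j]_a\lesssim|\eta|^{k-\kappa-a}\qquad\text{if }a\geq0\text{ and }0\leq k-\kappa-a\leq j .
\end{equation}
Recall from \eqref{e:parameters} that $k-\kappa-k_0=2\lambda+3\kappa$ and $\lambda+3\kappa\leq1$.

\medskip
{\bf Case one: $j=0$ or $j=N$.} Since $f_0=A^Nf\geq0$, Proposition~\ref{p:Q}(i) gives $I_0\lesssim\|f_N\|^2$. Part (ii) gives $I_N\lesssim\|f_N\|^2$.

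\medskip
{\bf Case two: $j=1$.} Let $h=D^{N-1}f$, so that $f_{N-1}=Ah$ and $f_N=Dh$. As in \eqref{e:fj}, we have $[h]_\lambda\lesssim|\eta|^{k-\kappa-\lambda}$. By (iv),
\[
	I_1\lesssim|\eta|^\lambda\,[f_1]_{k_0+\lambda}\,[h]_\lambda^2\lesssim|\eta|^\lambda\,|\eta|^{\lambda+3\kappa}\,|\eta|^{2(k-\kappa-\lambda)}=|\eta|^{2k+\kappa}.
\]

\medskip
{\bf Case three: $2\leq j\leq N/2$.} Here $N-j\geq k$. By (iii) and \eqref{e:fj},
\[
	\|Q_\e(f_j,f_{N-j})\|\lesssim[f_j]_{k_0}[f_{N-j}]_{2\lambda}\lesssim|\eta|^{2\lambda+3\kappa}\,|\eta|^{k-\kappa-2\lambda}=|\eta|^{k+2\kappa}.
\]

\medskip
{\bf Case four: $N/2<j<N$.} Here $j\geq k$ and $N-j\geq1$. By (ii) and \eqref{e:fj},
\[
	\|Q_\e(f_j,f_{N-j})\|\lesssim[f_j]_0\,[f_{N-j}]_{k_0+2\lambda}\lesssim|\eta|^{k-\kappa}\,|\eta|^{3\kappa}=|\eta|^{k+2\kappa}.
\]
In the last two cases, the Cauchy--Schwarz inequality gives $I_j\lesssim\|f_N\|^2+|\eta|^{2k+\kappa}$.
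\end{proof}

\subsection{Solving the truncated equation}

Write $\cT=\partial_t+v\cdot\nabla_x$ and $U(t)h(x,v)=h(x-tv,v)$. The group $U(t)$ is isometric on $L^{2,n}$ and on $L^{\infty,m}$. It commutes with the weights and acts as a shear in the Fourier variables, so it is also a strongly continuous group on $H^{k,n}$. If $h$ and $\cT h$ are continuous in time with values in $L^{2,n}$, then $\ddt\big(U(-t)h\big)=U(-t)\cT h$, and hence
\begin{equation}\label{e:energy}
	\ddt\|h\|^2=2(\cT h,h)_n .
\end{equation}

\begin{proposition}\label{p:truncated}
There is $K\geq1$, depending only on $\gamma,s,C_b,k,n,m$, with the following property. Let $0\leq\fin\in X$, $R=1+\|\fin\|_X$, and $T=(K^3R)^{-1}$. For each $0<\e\leq1$, the problem
\[
	\cT f_\e=Q_\e(f_\e,f_\e),\qquad f_\e(0)=\fin,
\]
has a non-negative solution $f_\e\in C([0,T];H^{k,n})$ such that, for $0\leq t\leq T$ and $0<\rho\leq1/4$,
\begin{equation}\label{e:uniform}
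	\|f_\e(t)\|_X\leq KR\qquad\text{and}\qquad E_\rho(f_\e(t))\lesssim E_{2\rho}(\fin)+\rho^\kappa R^2 .
\end{equation}
\end{proposition}

\begin{proof}
We write $f$ for $f_\e$.

\medskip
{\bf Step One: local existence.} The measure $\mu_\e$ is finite and has bounded support. By \eqref{e:Qeps}, $Q_\e$ is thus a bounded bilinear map on each of the algebras $H^{k,n}$ and $L^{\infty,m}$, with a norm that depends on $\e$. The contraction principle, applied to
\[
	U(-t)f(t)=\fin+\int_0^tU(-t')\,Q_\e(f,f)(t')\dd t',
\]
gives a local solution that is continuous in $H^{k,n}$ and bounded in $L^{\infty,m}$. It can be continued as long as $\|f(t)\|_X$ remains bounded. The same formula shows that $\|f(t)\|_X$ is continuous in $t$ and that $f$ is $C^1$ along the characteristics $t\mapsto(t,x+tv,v)$.

Let $K\geq1$ and suppose that $\|f(t)\|_X\leq KR$ on an interval $[0,T']\subset[0,T]$. Note that $T\leq KRT\leq1$. We show that on $[0,T']$ the function $f$ is non-negative, satisfies the second bound in \eqref{e:uniform}, and obeys
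\begin{equation}\label{e:bootstrap}
	\|f(t)\|_X\leq C_0R,
\end{equation}
where $C_0\geq1$ depends only on $\gamma,s,C_b,k,n,m$. The proposition then follows by continuity in $t$, with $K=2C_0$.

\medskip
{\bf Step Two: pointwise bounds.} Let $w$ be bounded, continuous, and $C^1$ along characteristics, with $w(0)\leq0$. Suppose that, for some constant $C$,
\begin{equation}\label{e:comparison}
	\cT w\leq C\|w_+(t)\|_{L^\infty}\qquad\text{wherever }w>0 .
\end{equation}
Integration along characteristics gives $\|w_+(t)\|_{L^\infty}\leq C\int_0^t\|w_+(t')\|_{L^\infty}\dd t'$, so $w\leq0$ by Gr\"onwall's inequality.

By \eqref{e:Qeps}, the function $w=-f$ satisfies \eqref{e:comparison} with $C=2\mu_\e(\R^6)\sup|f|$. Hence $f\geq0$. Proposition~\ref{p:Q}(v) now gives $Q_\e(f,\psi)\leq\Lambda\psi$ for a constant $0\leq\Lambda\lesssim KR$. So $w=f-Re^{\Lambda t}\psi$ satisfies $\cT w\leq Q_\e(f,w)$. Since $f\geq0$, this implies \eqref{e:comparison}, again by \eqref{e:Qeps}. Therefore
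\begin{equation}\label{e:decay}
	\|f(t)\|\lesssim\|f(t)\|_{L^{\infty,m}}\leq Re^{\Lambda T}\lesssim R .
\end{equation}

\medskip
{\bf Step Three: the Sobolev bound.} For $|\eta|\leq1/2$, let $\eta(t)=(\eta_x+t\eta_v,\eta_v)$. The translations $\tau_{\pm\eta(t)}$ commute with $\cT$, so $h=D_{\eta(t)}^Nf$ solves $\cT h=D_{\eta(t)}^NQ_\e(f,f)$. Since $t\leq1$, we have $|\eta|/2\leq|\eta(t)|\leq2|\eta|$. By \eqref{e:energy} and Proposition~\ref{p:a_priori},
\[
	\ddt\|h\|^2\lesssim KR\,\|h\|^2+|\eta|^{2k+\kappa}K^3R^3 .
\]
As $K^3RT=1$, Gr\"onwall's inequality gives
\[
	\|D_{\eta(t)}^Nf(t)\|^2\lesssim\|D_\eta^N\fin\|^2+|\eta|^{2k+\kappa}R^2 .
\]
Integrate this against $|\eta|^{-6-2k}\dd\eta$ over $\{|\eta|<2\rho\}$. The map $\eta\mapsto\eta(t)$ preserves Lebesgue measure, and the image of this ball contains the ball of radius $\rho$. We obtain the second bound in \eqref{e:uniform}. Taking $\rho=1/4$ and using Lemma~\ref{l:norm} and \eqref{e:decay}, we arrive at \eqref{e:bootstrap}.
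\end{proof}

\subsection{Solving the full equation: the proof of Theorem~\ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $K$, $R$, $T$, and $f_\e$ be as in Proposition~\ref{p:truncated}, and set $\omega(0)=0$. Let $0\leq\e'\leq1$, and let $g\in Y_T^{k,n,m}\cap C([0,T];H^{k,n})$ be any distributional solution of $\cT g=Q_{\e'}(g,g)$ with $g(0)=\fin$. We do not assume that $g\geq0$. By Lemma~\ref{l:interpolation} and Proposition~\ref{p:Q}(iii), $Q_{\e'}(g,g)$ is continuous in time with values in $L^{2,n}$.

The difference $w=f_\e-g$ satisfies $\cT w=Q_\e(f_\e,f_\e)-Q_{\e'}(g,g)$, and
\begin{equation}\label{e:w}
	Q_\e(f_\e,f_\e)-Q_{\e'}(g,g)=Q_\e(f_\e,w)+Q_\e(w,g)+(Q_\e-Q_{\e'})(g,g).
\end{equation}
Let $M=KR+\sup_t\|g(t)\|_X$. We use \eqref{e:energy} and apply parts (i), (ii), and (iii) of Proposition~\ref{p:Q} to the three terms in turn. This gives
\[
	\ddt\|w\|^2\lesssim M\|w\|^2+\big(\omega(\e)+\omega(\e')\big)M^2\|w\|,
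\]
and hence
\begin{equation}\label{e:stability}
	\sup_{0\leq t\leq T}\|f_\e(t)-g(t)\|\leq C(M)\,\big(\omega(\e)+\omega(\e')\big).
\end{equation}
With $\e'=0$, this says that every solution of \eqref{e:boltzmann} in the stated class is the limit of the $f_\e$. Uniqueness follows.

For existence, take $g=f_{\e'}$, so that $M\leq2KR$. Lemma~\ref{l:norm}, \eqref{e:uniform}, and \eqref{e:stability} show that, for every $0<\rho\leq1/4$,
\[
	\limsup_{\e,\e'\to0}\ \sup_{0\leq t\leq T}\|f_\e(t)-f_{\e'}(t)\|_{H^{k,n}}^2\lesssim E_{2\rho}(\fin)+\rho^\kappa R^2 .
\]
The right-hand side tends to $0$ with $\rho$, because $E_1(\fin)<\infty$. Thus $f_\e$ converges in $C([0,T];H^{k,n})$, and in particular uniformly, to a function $f$. Clearly $f\geq0$, $f(0)=\fin$, and $\|f(t)\|_X\leq KR$. By Lemma~\ref{l:interpolation}, we also have $[f_\e-f]_{k-\kappa}\to0$ uniformly in $t$. The algebraic identity \eqref{e:w}, with $g=f$ and $\e'=0$, and Proposition~\ref{p:Q}(iii) now give $Q_\e(f_\e,f_\e)\to Q(f,f)$ in $C([0,T];L^{2,n})$. Hence $f$ solves \eqref{e:boltzmann}.
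\end{proof}

\section{Estimates on $Q$: the proof of Proposition~\ref{p:Q}}\label{s:Q}

Let $W=\vv^{2n}$. In parts (i), (ii), and (v), the variable $x$ is a parameter. We suppress it, and in (i) and (ii) we integrate over it at the end.

\subsection{The energy inequality: the proof of Proposition~\ref{p:Q}(i)}\label{s:i}

\begin{proof}
We may assume that $0\leq g\leq\vv^{-\ell}$. Since $2h\,\Delta_yh\leq\Delta_y(h^2)$, formula \eqref{e:split} gives
\[
	2h\,Q_\e(g,h)\leq Q_\e(g,h^2)+h^2\,(S_\e*g),
\]
and $|S_\e*g|\lesssim1$. By \eqref{e:Qeps} and \eqref{e:shift},
\[
	\int W\,Q_\e(g,h^2)\dd v=\int h^2\,V\dd v,\qquad V(v)=\int g(v+u+y)\big(W(v+y)-W(v)\big)\dd\mu_\e .
\]
It remains to show that $|V|\lesssim W$. Fix $\theta$ and $z=u+y=v_*-v$. Then $y=(z+|z|\sigma)/2$ is uniformly distributed on a circle with center $z\sin^2\frac\theta2$, and $|y|\leq\theta|z|$. By Taylor's formula to second order, the mean of $W(v+y)-W(v)$ over this circle is $O(\theta^2(\vv+|z|)^{2n})$. Since $\vv+|z|\lesssim\vv\jb{v+z}$, we conclude from \eqref{e:nu} that
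\[
	|V(v)|\lesssim W(v)\int\jb{v+z}^{2n-\ell}|z|^\gamma\dd z\lesssim W(v).\qedhere
\]
\end{proof}

\subsection{A rough first argument: the proof of Proposition~\ref{p:Q}(ii)}

\begin{proof}
We may assume that $[h]_{k_0+2\lambda}=1$, so that $|h|\lesssim\vv^{-\ell}$. For $|y|\leq1$, Lemma~\ref{l:differences} gives $\|\Delta_yh\|_{L^{\infty,\ell}}\lesssim[\Delta_yh]_{k_0}\lesssim|y|^{2\lambda}$. Thus, for all $y$,
\[
	|\Delta_yh(v)|\lesssim|y|^{2\lambda}\vv^{-\ell}+\one_{|y|>1}\big(\jb{v+y}^{-\ell}+\jb{v-y}^{-\ell}\big).
\]
By \eqref{e:split} and Lemma~\ref{l:marginals}, it follows that $|Q_\e(g,h)|\lesssim J_1+J_2$, where
\[
	J_1=\vv^{-\ell}\int|g(v+z)|\,|z|^\gamma\jb z^{2\lambda}\dd z,\qquad
	J_2=\int_{|y|>1}|g(v+u)|\,\jb{v+y}^{-\ell}\dd\mu .
\]

\medskip
{\bf Estimating $J_1$.} The integral over $\{|z|\leq1\}$ is the convolution of $|g|$ with an $L^1$ function, so its $L^2_v$ norm is $\lesssim\|g\|_{L^2_v}$. By the Cauchy--Schwarz inequality and \eqref{e:parameters}, the integral over $\{|z|>1\}$ is
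\[
	\lesssim\Big(\int g(v+z)^2\jb z^{2n}\dd z\Big)^{1/2}\Big(\int\jb z^{2(\gamma+2\lambda-n)}\dd z\Big)^{1/2}\lesssim\vv^n\|g\|_{L_v^{2,n}} .
\]
Since $\vv^{2n-\ell}\in L^2_v$, we get $\|J_1\|_{L_v^{2,n}}\lesssim\|g\|_{L_v^{2,n}}$.

\medskip
{\bf Estimating $J_2$.} We argue by duality. Let $0\leq\phi\in L^2_v$ and $G=\vv^n|g|$. By \eqref{e:shift},
\begin{equation}\label{e:dual}
	\int\vv^nJ_2\,\phi\dd v=\int\vv^{-\ell}\int_{|y|>1}|g(v+u+y)|\,\jb{v+y}^n\phi(v+y)\dd\mu\dd v .
\end{equation}
When $|y|>1$, we have $\theta r\geq2|y|>1$. Therefore
\[
	1\leq(\theta r)^{-\gamma}\qquad\text{and}\qquad\jb{v+y}\lesssim\theta r\vv\lesssim\theta\vv^2\jb{v+u+y}.
\]
So the inner integral in \eqref{e:dual} is at most a constant times $\vv^{2n}$ times
\[
\begin{split}
	\int\theta^{n-\gamma}&\,G(v+u+y)\,\phi(v+y)\,r^{-\gamma}\dd\mu\\
	&\leq\Big(\int\theta^{n-\gamma-\frac32}\,G(v+u+y)^2\,r^{-\gamma}\dd\mu\Big)^{1/2}\Big(\int\theta^{n-\gamma+\frac32}\,\phi(v+y)^2\,r^{-\gamma}\dd\mu\Big)^{1/2}\\
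	&\lesssim\|G\|_{L^2_v}\|\phi\|_{L^2_v}\int\theta^{n-\gamma-\frac32}\dd\nu .
\end{split}
\]
In the last step we used \eqref{e:marginals} with $\zeta=u+y$ and with $\zeta=y$; the latter produces the factor $\sin^{-3}\frac\theta2\approx\theta^{-3}$. The last integral is finite because $n-\gamma-3/2>2s$. Since $\vv^{2n-\ell}\in L^1_v$, we conclude that $\|J_2\|_{L_v^{2,n}}\lesssim\|g\|_{L_v^{2,n}}$.
\end{proof}

\subsection{A bounded first argument: the proof of Proposition~\ref{p:Q}(iii)}\label{s:iii}

\begin{proof}
Suppose that $u\cdot y=0$, where $y=0$ is allowed. Then $\uu\leq\jb{u-y}\lesssim\jb{v+u}\jb{v+y}$. Together with $\vv\lesssim\jb{v+u}\uu$, this gives $\vv^n\uu^6\lesssim\jb{v+u}^\ell\jb{v+y}^\ell$. Hence
\begin{equation}\label{e:product}
	\|\tau_ug\ \tau_yh\|\lesssim\uu^{-6}\,[g]_{k_0}[h]_0 .
\end{equation}
If $|y|>1$, apply \eqref{e:product} to each of the three terms of $\Delta_yh$. If $|y|\leq1$, apply it with $(0,\Delta_yh)$ in place of $(y,h)$ and use Lemma~\ref{l:differences}. In both cases,
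\[
	\|\tau_ug\ \Delta_yh\|\lesssim\uu^{-6}|y|^{2\lambda}\,[g]_{k_0}[h]_{2\lambda}.
\]
Also, \eqref{e:product} gives $\|h\,\tau_zg\|\lesssim\jb z^{-6}[g]_{k_0}[h]_0$ for all $z\in\R^3$. By \eqref{e:split} and Minkowski's inequality,
\[
	\|Q_\e(g,h)\|\lesssim\Big(\int\uu^{-6}|y|^{2\lambda}\dd\mu_\e+\int\jb z^{-6}|S_\e(z)|\dd z\Big)[g]_{k_0}[h]_{2\lambda}.
\]
The factor in parentheses is bounded, since $|S_\e(z)|\lesssim|z|^\gamma$ and, by \eqref{e:moment},
\begin{equation}\label{e:finite}
	\int\uu^{-6}|y|^{2\lambda}\dd\mu\lesssim\int\jb z^{-6}|z|^{\gamma+2\lambda}\dd z<\infty .
\end{equation}
The same estimate holds for $Q-Q_\e$, with $\mu-\mu_\e$ and $S_0-S_\e$ in place of $\mu_\e$ and $S_\e$. The factor in parentheses then tends to $0$ by dominated convergence.
\end{proof}

\subsection{Summation by parts: the proof of Proposition~\ref{p:Q}(iv)}

\begin{proof}
We may assume that $[g]_{k_0+\lambda}=1$. Expand $Q_\e(g,Ah)$ by \eqref{e:split}. By \eqref{e:product} and \eqref{e:finite}, the term containing $S_\e$ and the integral over $\{|y|>1\}$ have $L^{2,n}$ norm $\lesssim[h]_0$. Since $\|Dh\|\lesssim|\eta|^\lambda[h]_\lambda$, they contribute $O(|\eta|^\lambda[h]_\lambda^2)$. In view of \eqref{e:finite}, it remains to prove that, for fixed $u$ and $|y|\leq1$,
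\begin{equation}\label{e:goal}
	|I|\lesssim\uu^{-6}|y|^{2\lambda}|\eta|^\lambda[h]_\lambda^2,\qquad\text{where}\quad I=\int G\ \Delta_yAh\ Dh,\quad G=W\,\tau_ug .
\end{equation}
Here and below, the integrals are over $\T^3\times\R^3$.

Put $p=\delta_yh$. We have $\delta_y(G\,Dh)=G\,Dp+\delta_yG\ \tau_yDh$ and $Ap\ Dp=\frac12D(p^2)$. Summing by parts, first with step $y$ and then with step $\eta$, we find
\begin{equation}\label{e:parts}
	I=-\int Ap\ \delta_y(G\,Dh)=\frac12\int(DG)\,p^2-\int\delta_yG\ Ap\ \tau_yDh .
\end{equation}
For $\zeta\in\R^6$ with $|\zeta|\leq1$, Lemma~\ref{l:differences} gives $\|\delta_\zeta g\|_{L^{\infty,\ell}}\lesssim[\delta_\zeta g]_{k_0}\lesssim|\zeta|^\lambda$. Hence
\[
	|\delta_\zeta G|=\big|\tau_\zeta W\ \tau_u\delta_\zeta g+\delta_\zeta W\ \tau_ug\big|\lesssim|\zeta|^\lambda\vv^{2n}\jb{v+u}^{-6}\lesssim|\zeta|^\lambda\vv^\ell\uu^{-6}.
\]
We use this in \eqref{e:parts} with $\zeta=\pm\eta$ and $\zeta=y$ to get
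\[
	|I|\lesssim\uu^{-6}\big(|\eta|^\lambda[p]_0^2+|y|^\lambda[p]_0[Dh]_0\big).
\]
Since $[p]_0\lesssim|y|^\lambda[h]_\lambda$ and $[Dh]_0\lesssim|\eta|^\lambda[h]_\lambda$, this proves \eqref{e:goal}.
\end{proof}

\subsection{The barrier: the proof of Proposition~\ref{p:Q}(v)}

\begin{proof}
We may assume that $0\leq g\leq\psi$. Note that $m>m_0>8$. The last term of \eqref{e:split} is then $O(\psi)$. We split the integral in \eqref{e:split} into two regions.

If $|y|\leq\vv/2$, Taylor's formula gives $|\Delta_y\psi|\lesssim|y|^2\vv^{-2}\psi$. By \eqref{e:moment}, this region contributes
\[
	\lesssim\vv^{-2}\psi(v)\int\psi(v+z)\,|z|^{\gamma+2}\dd z\lesssim\psi(v)\int\jb{v+z}^{2-m}|z|^\gamma\dd z\lesssim\psi(v).
\]

If $|y|>\vv/2$, we use $\Delta_y\psi\leq\tau_y\psi+\tau_{-y}\psi$ and the symmetry in $y$. The points $v+u$ and $v+y$ are at distance $r$, so one of them has modulus at least $r/2$. Since $\theta r\geq2|y|>\vv$, the value of $\psi$ at that point is at most $(2\theta)^m\psi(v)$. By \eqref{e:marginals} and \eqref{e:nu}, this region contributes at most
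\[
\begin{split}
	\int_{|y|>\vv/2}\psi(v+u)\,\psi(v+y)\dd\mu
	&\lesssim\psi(v)\int\theta^m\big(\psi(v+u)+\psi(v+y)\big)\dd\mu\\
	&\lesssim\psi(v)\int\theta^{m-3-\gamma}\dd\nu\lesssim\psi(v).
\end{split}
\]
This completes the proof of Proposition~\ref{p:Q}.
\end{proof}

\end{document}
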